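# The multifractal spectrum of ground state-transformed jump processes: arbitrary ground states and a sharp Sobolev threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lőrinczi and Yang proved that a ground state-transformed process has the multifractal spectrum of the underlying Lévy process if the ground state $\varphi$ is smooth enough. They conjectured that the spectrum changes when $\nabla\log\varphi$ has low Hölder regularity. We remove their smoothness assumptions and disprove the conjecture. We then treat pure jump processes with an arbitrary $\varphi\in L^2$, where absolute continuity with respect to the Lévy process can fail. The spectrum is always $\beta h$ on $[0,1/\beta]$, where $\beta$ is the Blumenthal–Getoor index, but larger exponents can appear. For the isotropic $\alpha$-stable process and ground states of Besov regularity $s$, the largest possible dimension of the set of times with exponent $h>1/\alpha$ is exactly
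$$1-\frac{2s}{d}\big((d+\alpha)h-1\big),$$
and the set is empty when this number is negative. In particular, regularity $s$ guarantees the Lévy spectrum if and only if $s\ge\alpha/2$.

## 1. Known results and new results

Let $M$ be a càdlàg path in $\mathbb R^d$ and let $t>0$. The Hölder exponent $H(t)$ is the supremum of those $h\ge0$ for which $|M_{t+v}-P(v)|=O(|v|^h)$ near $v=0$, for some polynomial $P$. Put $E(h)=\{t:H(t)=h\}$. The *spectrum* is $h\mapsto\dim E(h)$, where $\dim$ is Hausdorff dimension. We set $\dim\emptyset=-\infty$, so a negative upper bound on a dimension means that the set is empty. Hausdorff measures are denoted by $\mathcal H^a$.

Let $X$ be a symmetric Lévy process with generator $L$, Gaussian covariance $\Sigma$ and Lévy measure $\nu$. We assume throughout that
$$\beta=\inf\Big\{p\ge 0:\int_{|z|\le1}|z|^p\,\nu(dz)<\infty\Big\}\in(0,2].$$
Let $\beta'=\beta$ if $\Sigma=0$, and $\beta'=2$ otherwise.

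### 1.1. What was known

Jaffard [J] proved the following, under a technical condition removed by Balança [B]. Almost surely, for every nonempty open interval $I\subset(0,\infty)$,
$$
\dim(E(h)\cap I)=\begin{cases}\beta h,&0\le h<1/\beta',\\ 1,&h=1/\beta',\\ -\infty,&h>1/\beta'.\end{cases}\tag{1}
$$
We call (1) the *Lévy spectrum*. Durand [D] refined it to Hausdorff measures. Yang [Y] treated jump diffusions with locally Lipschitz coefficients, assuming further smoothness when there is no Brownian part.

Lőrinczi and Yang [LY] work in the following *Kato setting*. The measure $\nu$ has a positive density, $V$ is an $X$-Kato class potential, and $-L+V$ has a normalized ground state $\varphi$ with eigenvalue $\lambda_0$. Then $\varphi$ is bounded, continuous and strictly positive, and
$$
\widetilde T_tf(x)=\frac{e^{\lambda_0t}}{\varphi(x)}\,\mathbb E^x\Big[e^{-\int_0^tV(X_u)du}(\varphi f)(X_t)\Big]
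$$
is a conservative Markov transition function [LY, §2]. The associated process is the *ground state-transformed (GST) process*.

Their main theorem [LY, Theorem 3.2] gives the Lévy spectrum for this process, and for every weak solution of an associated SDE, under two further hypotheses:

* $\nabla\log\varphi$ is locally bounded;
* if $\Sigma=0$ and $\beta<1$, then $\varphi\in C^{k+1}$ for some $k\ge1/\beta$.

In [LY, §3.3] they conjecture that the spectrum changes when $\nabla\log\varphi$ is only $C^\varepsilon$, with $1+\varepsilon<1/\beta$. I know of no later improvement of their theorem.

### 1.2. The Kato setting

**Theorem 1.** *In the Kato setting, the GST process satisfies (1) almost surely, from every starting point, with no further assumption on $\varphi$. If $\Sigma=0$ and $\beta<1$, so does every weak solution of the SDE in [LY, Theorem 3.1]. The conjecture of [LY, §3.3] is false.*

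The first assertion follows from a short change of measure argument. Such changes of measure are known to exist for positive ground states of *finite energy* [CFTYZ]. When $\Sigma=0$, finite energy means
$$
\int\|\varphi(\cdot+z)-\varphi\|_2^2\,\nu(dz)<\infty.\tag{2}
$$
Our main results go beyond this range.

### 1.3. Arbitrary ground states

In Theorems 2–4 we take $\Sigma=0$. Unless stated otherwise, $\nu$ is any symmetric Lévy measure with $\beta>0$, possibly singular. Let $\varphi\ge0$ be any Borel function with $\|\varphi\|_2=1$. Put
$$m(dx)=\varphi(x)^2dx,\qquad \kappa(x,z)=\frac{\varphi(x+z)}{\varphi(x)},$$
with $\kappa(x,z)=0$ if $\varphi(x)=0$.

**Definition.** A càdlàg process $M$ is a *$\varphi$-process* if the following hold.

* **(P1)** $M$ is stationary with marginal $m$. For each $T$, the reversed process $(M_{(T-t)-})_{t\le T}$ has the law of $(M_t)_{t\le T}$, where $M_{0-}=M_0$.
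* **(P2)** In its natural filtration, the jump measure of $M$ has compensator $\kappa(M_{t-},z)\,\nu(dz)\,dt$.
* **(P3)** For each $t$, $M_t-M_0=\lim_{\varepsilon\downarrow0}\sum_{u\le t}\Delta M_u\mathbf 1_{\{|\Delta M_u|>\varepsilon\}}$ in probability.

The stationary pure jump GST processes of [LY] are $\varphi$-processes (Section 2). For every $\varphi$ there is a *canonical* $\varphi$-process, associated with the Dirichlet form
$$
\mathcal E(f)=\frac12\iint\big(f(x+z)-f(x)\big)^2\varphi(x)\varphi(x+z)\,\nu(dz)\,dx\tag{3}
$$
on $L^2(m)$ (Proposition 8).

Defining a singular Schrödinger operator through its ground state in this way goes back to [AHS]. Infinite energy occurs naturally. For example, the bound state of a point interaction for $(-\Delta)^{\alpha/2}$, $d/2<\alpha\le d$, has Fourier transform $c/(|\xi|^\alpha+\lambda)$ and violates (2). See [MS] for such operators.

For $0<s<1$, let $B^s=B^s_{2,\infty}$ be the space of $\varphi\in L^2$ with $\|\varphi(\cdot+z)-\varphi\|_2\le C|z|^s$. Recall that $W^{s,2}\subset B^s\subset W^{s',2}$ for $s'<s$.

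**Theorem 2 (universality).** *Every $\varphi$-process has the following properties almost surely.*

**(a)** *For every nonempty open interval $I\subset(0,\infty)$ and every $h\in[0,1/\beta]$, we have $\dim(E(h)\cap I)=\beta h$. If $h>0$, then $\mathcal H^{\beta h}(E(h)\cap I)=\mathcal H^{\beta h}(I)$.*

**(b)** *If $\varphi\in B^s$, then $\dim\{H\ge h\}\le1-2sh$ for every $h>1/\beta$.*

**(c)** *The full spectrum (1) holds under any one of these conditions: $\varphi\in B^s$ for all $s<\beta/2$; $\varphi$ satisfies (2); or $\varphi$ and $1/\varphi$ are locally bounded.*

For stable jumps, (b) can be improved to an optimal bound. Put
$$\gamma(h)=\frac{(d+\alpha)h-1}{d}.$$
Note that $\gamma(1/\alpha)=1/\alpha$, and that $\gamma(h)>h$ for $h>1/\alpha$.

**Theorem 3 (upper bound).** *Let $0<\alpha<2$, and suppose that $\nu(dz)\ge c_0|z|^{-d-\alpha}dz$ on $\{|z|\le1\}$, with $c_0>0$. If $\varphi\in B^s$, then every $\varphi$-process satisfies, almost surely,*
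$$\dim\{H\ge h\}\le1-2s\gamma(h)\qquad\text{for all }h>1/\alpha.$$

**Theorem 4 (the bound is attained).** *Let $\nu(dz)=|z|^{-d-\alpha}dz$, $0<s<\alpha/2$ and $h>1/\alpha$, with $1-2s\gamma(h)\ge0$. There is a $\varphi\in B^s$, smooth and positive on $\mathbb R^d\setminus\{0\}$, whose canonical process satisfies*
$$\dim E(h)=1-2s\gamma(h)\qquad\text{almost surely.}$$
*Moreover, $\varphi$ is the ground state of a self-adjoint extension of $(-L+V)|_{C_c^\infty(\mathbb R^d\setminus\{0\})}$, for a potential $V$ that is smooth off the origin.*

Theorems 2–4 immediately give the following.

**Corollary 5.** *Let $\nu(dz)=|z|^{-d-\alpha}dz$ and $0<s<1$. For each $h$, the largest possible value of $\dim E(h)$ among $\varphi$-processes with $\varphi\in B^s$ is*
$$
\begin{cases}\alpha h,&0\le h\le 1/\alpha,\\[2pt] 1-\dfrac{2s}{d}\big((d+\alpha)h-1\big),&\dfrac1\alpha<h\le\dfrac{d+2s}{2s(d+\alpha)},\\[2pt] -\infty,&\text{otherwise.}\end{cases}
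$$
*All these processes have the Lévy spectrum if and only if $s\ge\alpha/2$. The same threshold holds with $W^{s,2}$ in place of $B^s$.*

So the spectrum can change, but only at infinite energy. The change also goes in the opposite direction to the one suggested in [LY]: the new exponents belong to times at which the path is *smoother* than the Lévy process ever is. In particular, Theorem 2 cannot be obtained from (1) by absolute continuity.

The extremal ground state in Theorem 4 depends on $h$. We do not treat infinite energy in the presence of a Brownian part.

**Conventions.** Constants $C$ may change from line to line. We work on a time interval $[0,T]$, with $T$ an arbitrary integer. We repeatedly use Jaffard's observation [J], which is immediate from the definition of $H$:
$$
H(t)>h>0\ \Longrightarrow\ \Delta M_t=0\ \text{ and }\ |\Delta M_u|=o(|u-t|^h)\text{ as }u\to t.\tag{4}
$$

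## 2. The Kato setting

Let $\mathbb P^x$ and $\widetilde{\mathbb P}^x$ be the laws of $X$ and of the GST process, and put
$$Z_T=e^{\lambda_0T-\int_0^TV(X_u)du}\,\frac{\varphi(X_T)}{\varphi(x)}.$$
Take $0<t_1<\dots<t_n=T$ and bounded Borel functions $f_i$. The Markov property of $X$ and cancellation of the intermediate factors $\varphi$ give
$$
\widetilde T_{t_1}\big(f_1\widetilde T_{t_2-t_1}(f_2\cdots\widetilde T_{t_n-t_{n-1}}f_n)\big)(x)=\mathbb E^x\Big[Z_T\prod_if_i(X_{t_i})\Big].
$$
Hence $\widetilde{\mathbb P}^x=Z_T\,\mathbb P^x$ on paths up to time $T$. Property (1) for intervals in $(0,T)$ depends only on that part of the path and holds $\mathbb P^x$-almost surely. It therefore holds $\widetilde{\mathbb P}^x$-almost surely. This proves the first assertion of Theorem 1. The assertion on weak solutions is proved in Section 4.4.

When $\Sigma=0$, the GST process started from $m$ is a $\varphi$-process. Property (P1) follows from the symmetry of $\widetilde T_t$ in $L^2(m)$. Property (P3) holds for $X$ and is preserved by absolute continuity. Property (P2) is Girsanov's theorem for random measures [JS, Theorem III.3.17], because $Z_t/Z_{t-}=\kappa(X_{t-},\Delta X_t)$.

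To disprove the conjecture, it remains to see that its hypothesis does occur. Let $\nu(dz)=|z|^{-d-\alpha}dz$ with $\alpha<1$, and let $\varepsilon\in(0,1)$ satisfy $1+\varepsilon<1/\alpha$. Choose $w\in C_c^{1+\varepsilon}$ whose gradient is not Hölder of any higher order, and set
$$\varphi(x)=c\,e^{w(x)}(1+|x|^2)^{-(d+\alpha)/2}.$$
For $|z|\le(1+|x|)/2$ we have $|\varphi(x+z)-\varphi(x)|\le C\varphi(x)(1\wedge|z|)$. The other values of $z$ contribute at most $C(1+|x|)^{-d-\alpha}\|\varphi\|_1+C\varphi(x)$ to $|L\varphi(x)|$. So $V=L\varphi/\varphi$ is bounded, and hence of Kato class.

We have $\varphi\in W^{1,2}\subset\operatorname{Dom}L$ and $(-L+V)\varphi=0$. The operators $\varphi^{-1}e^{t(L-V)}\varphi$ are symmetric and Markov on $L^2(m)$, so they are contractions. Thus $-L+V\ge0$ and $\varphi$ is its ground state. Here $\nabla\log\varphi$ is only $C^\varepsilon$, and yet (1) holds.

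## 3. Basic estimates and existence

By the Cauchy–Schwarz inequality,
$$
\int\kappa(x,z)\,m(dx)=\int\varphi(x)\varphi(x+z)\,dx\le1.\tag{5}
$$
Also, for every probability measure $\mu$,
$$
m\Big\{x:\int\varphi(x+z)\,\mu(dz)<\tfrac12\varphi(x)\Big\}\le4\int\|\varphi(\cdot+z)-\varphi\|_2^2\,\mu(dz).\tag{6}
$$
Indeed, on this set $\varphi(x)\le2\int|\varphi(x+z)-\varphi(x)|\,\mu(dz)$. Square this, apply Jensen's inequality and integrate.

These two inequalities replace pointwise bounds on $\kappa$. The next lemma removes the drift by the forward–backward martingale method of Lyons and Zheng [LZ], extended to jump processes in [CFTYZ].

**Lemma 6.** *Let $M$ be a $\varphi$-process and $p>\beta$. For every compact interval $I$ and every $0<\rho\le1$,*
$$\mathbb P(\operatorname{osc}_IM>\rho)\le C_p|I|\rho^{-p}.$$

*Proof.* By stationarity, take $I=[0,\tau]$. For $0<\varepsilon<\rho$ put
$$S_t=\sum_{u\le t}\Delta M_u\mathbf 1_{\{\varepsilon<|\Delta M_u|\le\rho\}},\qquad b(x)=\int_{\varepsilon<|z|\le\rho}z\,\kappa(x,z)\,\nu(dz).$$
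By (P2) and (5), $N_t=S_t-\int_0^tb(M_u)du$ is a martingale, and
$$\mathbb E|N_\tau|^2\le\tau\int_{|z|\le\rho}|z|^2\nu(dz).$$
Let $\widehat N$ be the same functional of the path reversed at time $\tau$. By (P1), it has the law of $N$. Reversal changes the sign of the jumps and preserves time integrals. So, almost surely for each fixed $t$,
$$\widehat N_\tau-\widehat N_{\tau-t}=-S_t-\int_0^tb(M_u)du,\qquad\text{whence}\qquad 2S_t=N_t-(\widehat N_\tau-\widehat N_{\tau-t}).$$
Doob's inequality gives $\mathbb E\sup_{t\le\tau}|2S_t|^2\le25\,\mathbb E|N_\tau|^2$.

By (5), a jump larger than $\rho$ occurs in $I$ with probability at most $\tau\nu(|z|>\rho)$. On the complementary event, (P3) shows that $S_t\to M_t-M_0$ in probability as $\varepsilon\to0$. Apply Fatou's lemma on finite sets of times, and then use right continuity and Chebyshev's inequality. This yields
$$\mathbb P(\operatorname{osc}_IM>\rho)\le25\,\tau\int\Big(1\wedge\frac{|z|^2}{\rho^2}\Big)\nu(dz)\le C_p\tau\rho^{-p}.\qquad\square$$

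Put $A_j=\{2^{-j-1}<|z|\le2^{-j}\}$ and $\nu_j=\nu(A_j)$. When $\nu_j>0$, put
$$e_j=\frac1{\nu_j}\int_{A_j}\|\varphi(\cdot+z)-\varphi\|_2^2\,\nu(dz).$$
Translation is continuous in $L^2$, so $e_j\to0$. By the definition of $\beta$, the set $J_b=\{j\ge1:\nu_j\ge2^{jb}\}$ is infinite for every $0<b<\beta$.

**Lemma 7.** *Let $M$ be a $\varphi$-process. For a Borel set $A$ bounded away from $0$, put $R_A(x)=\int_A\kappa(x,z)\nu(dz)$. Then*
$$
\mathbb P\Big(\text{no jump in }A\text{ during }I,\ \int_IR_A(M_u)du\ge K\Big)\le e^{-K}.\tag{7}
$$
*Moreover,*
$$
\mathbb P(\text{no jump in }A_j\text{ during }I)\le e^{-\nu_j|I|/4}+8e_j.\tag{8}
$$

*Proof.* Let $N$ count the jumps in $A$ after the left endpoint of $I$, and let $\Lambda$ be its continuous compensator. The process $\mathbf 1_{\{N=0\}}e^\Lambda$ is the stochastic exponential of $\Lambda-N$. It is a nonnegative local martingale started at $1$, which proves (7).

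By (6), $m\{R_{A_j}<\nu_j/2\}\le4e_j$. So, with probability at least $1-8e_j$, the process spends at most half of $I$ in this set. In that case $\int_IR_{A_j}(M_u)du\ge\nu_j|I|/4$, and (7) applies. $\square$

We also use a standard first moment argument.

**Covering principle.** Suppose that $\delta_n\to0$ at least geometrically fast. Let $\mathcal I_n$ be random families of intervals of length at most $C\delta_n$, with $\mathbb E\#\mathcal I_n\le C\delta_n^{-a}$. Then, almost surely, the set of points covered by infinitely many $\mathcal I_n$ has dimension at most $a$.

Indeed, $\sum_n\#\mathcal I_n\,\delta_n^{a'}<\infty$ almost surely for every $a'>a$. If $a<0$, taking $a'=0$ shows that the set is empty.

**Proposition 8.** *For every $\varphi$, the closure $(\mathcal E,\mathcal F)$ of (3) on compactly supported Lipschitz functions is a conservative regular Dirichlet form on $L^2(\operatorname{supp}m,m)$. Its Hunt process $M$, started from $m$, is a $\varphi$-process. For compactly supported Lipschitz $f$,*
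$$
\mathbb P\big(\operatorname{osc}_If(M)\ge1\big)\le50\,|I|\,\mathcal E(f).\tag{9}
$$

*Proof.* In the variables $(x,x+z)$, the measure in (3) is symmetric, and it does not charge $N\times\mathbb R^d$ when $m(N)=0$. Fatou's lemma therefore shows that (3) is closed on its maximal domain in $L^2(m)$. By (5),
$$\mathcal E(f)\le\tfrac12\int\|f(\cdot+z)-f\|_\infty^2\,\nu(dz).$$
So compactly supported Lipschitz functions have finite energy. They are stable under normal contractions, and their closure is thus a regular Dirichlet form. The cutoffs $f_R(x)=1\wedge(2-|x|/R)_+$ tend to $1$ in $L^2(m)$, and $\mathcal E(f_R)\to0$. Hence $1\in\mathcal F$ and $\mathcal E(1)=0$, which gives conservativeness.

Symmetry gives (P1). The form has no local part and no killing part. The identification of its jumping measure with the Lévy system [FOT, §5.3] gives (P2).

Let $f$ be compactly supported and Lipschitz, and let $N^f$ be the martingale part in Fukushima's decomposition of $f(M)$. It satisfies $\mathbb E(N^f_t)^2=2t\mathcal E(f)$. It is purely discontinuous, so it is the $L^2$ limit of the compensated versions $N^{f,\varepsilon}$ of
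$$S^{f,\varepsilon}_t=\sum_{u\le t}\big(f(M_u)-f(M_{u-})\big)\mathbf 1_{\{|\Delta M_u|>\varepsilon\}}.$$
With a hat denoting reversal at time $t$, the Lyons–Zheng identity [CFTYZ, (2.10)] states that
$$2\big(f(M_t)-f(M_0)\big)=N^f_t-\widehat N^f_t.$$
As in Lemma 6, $2S^{f,\varepsilon}_t=N^{f,\varepsilon}_t-\widehat N^{f,\varepsilon}_t$. Hence $S^{f,\varepsilon}_t\to f(M_t)-f(M_0)$ in $L^2$.

Taking $f$ equal to a coordinate function on larger and larger balls proves (P3). The Doob estimate from Lemma 6, applied to $S^{f,\varepsilon}$, proves (9). $\square$

## 4. Proof of Theorem 2

### 4.1. Upper bound in (a)

Suppose that $H(t)<h$. Then, for infinitely many $n$, the point $t$ lies in an interval $[i2^{-n},(i+2)2^{-n}]$ on which the oscillation of $M$ exceeds $2^{-nh}$. By Lemma 6, the expected number of such intervals in $[0,T]$ is at most $C2^{nhp}$, for any $p>\beta$.

Apply the covering principle for all rational $h$ and $p$. Almost surely,
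$$
\dim\{H\le h\}\le\beta h\qquad\text{for all }h\ge0.\tag{10}
$$

### 4.2. Lower bound in (a)

We use this case of the mass transference principle of Beresnevich and Velani [BV, Theorem 2]. *If $l_i\to0$ and $\limsup B(u_i,l_i)$ has full Lebesgue measure in $\mathbb R$, then*
$$\mathcal H^a\big(I\cap\limsup B(u_i,l_i^{1/a})\big)=\mathcal H^a(I)$$
*for every $a\in(0,1]$ and every interval $I$.* Adding the mirror images of the balls shows that the same statement holds on $(0,\infty)$.

Fix $t>0$ and $0<b<b'<\beta$. By (8), the probability that $[t,t+2^{-(j+1)b}]$ contains a jump in $A_j$ tends to $1$ along $J_{b'}$. So, almost surely, this happens for infinitely many $j$. The time $u$ of such a jump satisfies $|u-t|<|\Delta M_u|^b$.

Choose $b_n\uparrow\beta$ with $\beta/2\le b_n<\beta$. By Fubini's theorem, almost surely, for every $n$ the intervals
$$B\big(u,|\Delta M_u|^{b_n}\big),\qquad0<|\Delta M_u|\le1/n,$$
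cover almost every positive time. Fix such a path.

We use a diagonal selection as in [X] and [LY]. For each $n$, choose a finite set $F_n$ of these jump times whose intervals cover $[0,n]$ up to measure $2^{-n}$. The selected intervals, over all $n$, have radii tending to zero, and their limsup set has full measure in $(0,\infty)$.

Let $0<h\le1/\beta$. By mass transference, the set
$$G_h=\limsup_{n\to\infty}\bigcup_{u\in F_n}B\big(u,|\Delta M_u|^{b_n/(\beta h)}\big)$$
satisfies $\mathcal H^{\beta h}(G_h\cap I)=\mathcal H^{\beta h}(I)$. Since $b_n\to\beta$, (4) gives $H\le h$ on $G_h$. By (10), the set $\{H<h\}=\bigcup_k\{H\le h-1/k\}$ is $\mathcal H^{\beta h}$-null. This proves (a) simultaneously for all $h>0$.

Jump times are dense and have exponent $0$. Together with (10), this settles the case $h=0$.

### 4.3. Parts (b) and (c)

Fix $h>1/\beta$ and $b\in(1/h,\beta)$. For $j\in J_b$, divide time into intervals of length $\delta_j=2^{-j/h}$. If $H(t)>h$, then by (4) the interval containing $t$ has no jump in $A_j$, for all large $j$. By (8), the expected number of such intervals in $[0,T]$ is at most
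$$
C\delta_j^{-1}\Big(\exp\big(-\tfrac14 2^{j(b-1/h)}\big)+e_j\Big).\tag{11}
$$
The exponential term is smaller than any power of $\delta_j$.

If $\varphi\in B^s$, then $e_j\le C\delta_j^{2sh}$. The covering principle gives $\dim\{H>h\}\le1-2sh$. Approximating an arbitrary $h$ from below by rationals proves (b). The first case of (c) follows on letting $s\uparrow\beta/2$.

If (2) holds, then $e_j\le C/\nu_j\le C\delta_j^{bh}$. Since $bh>1$, the set $\{H>h\}$ is empty.

Finally, suppose that $\varphi$ and $1/\varphi$ are locally bounded. Work on the event $\Omega_K=\{\sup_{t\le T}|M_t|\le K\}$. There $R_{A_j}(M_t)\ge c_K\nu_j$, so for $I\subset[0,T]$ inequality (7) gives
$$
\mathbb P(\Omega_K,\ \text{no jump in }A_j\text{ during }I)\le e^{-c_K\nu_j|I|}.\tag{12}
$$
Using (12) in place of (8) shows that $\{H>h\}\cap(0,T)$ is empty on $\Omega_K$. Now let $K\to\infty$. $\square$

### 4.4. Weak solutions: end of the proof of Theorem 1

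Consider the Kato setting with $\Sigma=0$ and $\beta<1$. The SDE of [LY] has jump kernel $\kappa(x,z)\nu(dz)$, its jumps of size at most $1$ are compensated, and its drift is
$$\int_{|z|\le1}(\kappa(x,z)-1)\,z\,\nu(dz)=\int_{|z|\le1}\kappa(x,z)\,z\,\nu(dz).$$
The equality uses the symmetry of $\nu$. So the drift cancels the compensator exactly, and every weak solution is its initial value plus the absolutely convergent sum of its jumps. This cancellation is missing from the heuristic in [LY, §3.3].

For $|x|\le K$, we have $\kappa(x,z)\le C_K$ for all $z$, and $\kappa(x,z)\ge c_K$ for $|z|\le1$. Hence (12) holds. Also, for $\beta<p\le1$, $\rho\le 1$ and $I\subset[0,T]$,
$$
\mathbb P(\Omega_K,\ \operatorname{osc}_IM>\rho)\le\mathbb E\sum_{u\in I}\Big(1\wedge\frac{|\Delta M_u|}{\rho}\Big)\mathbf 1_{\{|M_{u-}|\le K\}}\le C|I|\rho^{-p}.
$$
On $\Omega_K$, these two bounds replace Lemma 6 and (8), which were the only probabilistic inputs in Sections 4.1–4.3. Letting $K\to\infty$ and $T\to\infty$ proves (1). $\square$

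## 5. Proof of Theorem 3

The proof shows that near a time of high regularity, the process must visit points where $\varphi$ is concentrated on a scale much smaller than the displacement of the path. Besov regularity makes such visits rare.

Fix a non-integer rational $h>1/\alpha$ and a rational $g\in(h,\gamma(h))$. It suffices to prove that, almost surely,
$$
\dim\{H>h\}\le1-2sg.\tag{13}
$$
The theorem then follows by approximation from below. Put
$$\tau_n=2^{-n},\qquad\rho_n=\tau_n^h,\qquad r_n=\tau_n^g<\rho_n,$$
and
$$\Phi_n(y)=\int_{B(y,r_n)}\varphi,\qquad R_n=R_{\{|z|>\rho_n\}}.$$

**Step 1: an exceptional set.** Let
$$G_n=\big\{y:0<\varphi(y)\le2\Phi_n(y)/|B(0,r_n)|\big\}.$$
By (6), $m(G_n^c)\le Cr_n^{2s}$. Call a dyadic interval of length $\tau_n$ *bad* if $M$ spends more than a tenth of it outside $G_n$. By Markov's inequality, the expected number of bad intervals in $[0,T]$ is at most $C\tau_n^{2sg-1}$.

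Let $S$ be the set of times lying within $3\tau_n$ of such an interval for infinitely many $n$. The covering principle gives $\dim S\le1-2sg$.

By (7) with $K=n$ and the Borel–Cantelli lemma, the following also holds almost surely for all large $n$. Every dyadic interval $I\subset[0,T]$ of length $\tau_n$ that contains no jump larger than $\rho_n$ satisfies
$$
\int_IR_n(M_u)\,du<n.\tag{14}
$$

We now show deterministically that no $t\in(0,T)\setminus S$ has $H(t)>h$. This will prove (13).

**Step 2: a concentration inequality.** Suppose that such a $t$ exists. Since $h$ is not an integer, there is a polynomial $P$ of degree less than $h$ with $|M_{t+v}-P(v)|=o(|v|^h)$. So, for large $n$,
$$
|M_{t+v}-P(v)|\le\rho_n/2,\qquad0\le v\le3\tau_n.\tag{15}
$$
Choose a dyadic interval $I_n\subset[t+\tau_n,t+3\tau_n]$ of length $\tau_n$. For large $n$ it is not bad. By (15) it contains no jump larger than $\rho_n$, so it satisfies (14). Therefore the set
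$$U_n=\{u\in I_n:M_u\in G_n,\ R_n(M_u)\le10n/\tau_n\}$$
has measure at least $\frac45\tau_n$.

Let $y=M_u$ with $u\in U_n$, and fix $K>1$. For large $n$, the lower bound on $\nu$ gives
$$
c_0(K\rho_n)^{-d-\alpha}\int_{\rho_n<|w-y|\le K\rho_n}\varphi(w)\,dw\le\varphi(y)R_n(y)\le Cn\,\tau_n^{-1}r_n^{-d}\,\Phi_n(y).
$$
Thus $\Phi_n(y)>0$ and
$$
\int_{\rho_n<|w-y|\le K\rho_n}\varphi(w)\,dw\le\eta_n\Phi_n(y),\qquad\eta_n=C_K\,n\,\tau_n^{d(\gamma(h)-g)}.\tag{16}
$$
Since $g<\gamma(h)$, we have $\sum_n\eta_n<\infty$.

**Step 3: $P$ cannot be constant.** Suppose that $P\equiv x$, and put $W_n=\int_{B(x,2\rho_n)}\varphi$. Take $y=M_u$ with $u\in U_n$. By (15), $|y-x|\le\rho_n/2$, so $0<\Phi_n(y)\le W_n$.

The annulus $B(x,2\rho_{n-1})\setminus B(x,2\rho_n)$ lies in the domain of integration in (16), with $K=2^{h+1}+1$. Hence, for all large $n$,
$$0<W_{n-1}\le(1+\eta_n)W_n.$$
Since $\prod(1+\eta_n)<\infty$, the sequence $W_n$ is bounded away from zero. But $W_n\to0$, because $\varphi$ is locally integrable. This is a contradiction.

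**Step 4: $P$ cannot be nonconstant.** Suppose that $P'(v)=av^{k-1}+O(v^k)$, with $a\ne0$ and $1\le k<h$. There are constants $c_1,c_2>0$ such that, for large $n$,
$$c_1\delta\tau_n^{k-1}\le|P(v+\delta)-P(v)|\le c_2\delta\tau_n^{k-1}\qquad\text{whenever }\tau_n\le v<v+\delta\le3\tau_n.$$
Take $\delta=3\rho_n/(c_1\tau_n^{k-1})$. This is $o(\tau_n)$ because $k<h$. The sets $U_n$ and $U_n-\delta$ each have measure at least $\frac45\tau_n$, and they lie in a common interval of length $\tau_n+\delta$. So there is a $u$ with $u,u+\delta\in U_n$.

Put $y=M_u$ and $y'=M_{u+\delta}$. By (15),
$$2\rho_n\le|y-y'|\le(3c_2/c_1+1)\rho_n.$$
With $K=3c_2/c_1+2$, each of the balls $B(y,r_n)$ and $B(y',r_n)$ lies in the annulus of (16) around the other centre. Therefore
$$0<\Phi_n(y)\le\eta_n\Phi_n(y')\le\eta_n^2\Phi_n(y).$$
This is impossible for large $n$. $\square$

## 6. Proof of Theorem 4

Write $\gamma=\gamma(h)$ and $D=1-2s\gamma\in[0,1)$. By Theorem 3, it suffices to construct $\varphi\in B^s$ such that $\mathcal H^D(E(h))>0$ almost surely.

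We place narrow peaks along a sequence tending to the origin. The process reaches the origin by jumping from peak to peak, and it does so more slowly than stable scaling would suggest.

### 6.1. The ground state

In this section put
$$\rho_k=8^{-k},\qquad\tau_k=\rho_k^{1/h},\qquad r_k=2^{\sqrt k}\,\tau_k^\gamma.$$
The factor $2^{\sqrt k}$ lets us include the endpoint $D=0$. Since $\gamma>h$, we have $r_{k+1}\le r_k/4$, and $r_k\le\rho_k$ for all $k\ge k_0$, say.

Fix a nonzero $\chi\ge0$ in $C_c^\infty(B(0,1/2))$ and a unit vector $\mathbf e$. Define
$$
\chi_k(x)=r_k^{s-d/2}\chi\Big(\frac{x-\rho_k\mathbf e}{r_k}\Big),\qquad\varphi(x)=c\Big(|x|^2e^{-|x|^2}+\sum_{k\ge k_0}\chi_k(x)\Big),
$$
where $c$ normalizes $\varphi$ in $L^2$. The function $\chi_k$ is supported in $\{\rho_k/2\le|x|\le3\rho_k/2\}$. So $\varphi$ belongs to $L^1\cap L^2$, and it is smooth and positive off the origin. Since $0<s<1$,
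$$\sum_k\|\chi_k(\cdot+z)-\chi_k\|_2\le C\sum_kr_k^s\big(1\wedge|z|/r_k\big)\le C|z|^s.$$
Hence $\varphi\in B^s$.

Let $M$ be the canonical $\varphi$-process and $\mathcal A$ the generator of $(\mathcal E,\mathcal F)$. The operator $-\varphi\mathcal A\varphi^{-1}$ is self-adjoint and nonnegative on $L^2(dx)$. Its kernel is spanned by $\varphi$, because $\mathcal E(f)=0$ only for constant $f$.

Put $V=L\varphi/\varphi$, which is smooth off the origin. For $u\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $f=u/\varphi$, we have
$$(f(y)-f(x))\varphi(y)=u(y)-u(x)-f(x)(\varphi(y)-\varphi(x)).$$
Restrict the bilinear form (3) to $|z|>\varepsilon$, use its symmetry and this identity, and let $\varepsilon\to0$. For compactly supported Lipschitz $\psi$ we obtain
$$\mathcal E(f,\psi)=\int\psi\,\varphi\,(-Lu+Vu)\,dx.$$
Since $-Lu+Vu\in L^2$, the operator $-\varphi\mathcal A\varphi^{-1}$ extends $-L+V$, as claimed.

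### 6.2. Two energy estimates

Put $w_k=\int\chi_k$, which is a constant multiple of $r_k^{s+d/2}$. Using $(2s+d)\gamma=(d+\alpha)h-D$, define
$$
q_k=r_k^{2s+d}\rho_k^{-d-\alpha}=2^{(2s+d)\sqrt k}\,\tau_k^{-D},\qquad t_k=\frac{r_k^{2s}}{q_k}=2^{-d\sqrt k}\,\tau_k.
$$
Let $f_n(x)=1\wedge(3-|x|/\rho_n)_+$. This function equals $1$ for $|x|\le2\rho_n$ and $0$ for $|x|\ge3\rho_n$.

**Lemma 9.** *For $n,k\ge k_0$ and every continuous $f\in\mathcal F$,*
$$
\mathcal E(f_n)\le Cq_n,\tag{17}
$$
$$
f(0)^2\le\frac{Ck}{q_k}\Big(\mathcal E(f)+t_k^{-1}\|f\|_{L^2(m)}^2\Big).\tag{18}
$$

*Proof of (17).* We have $w_{k+1}/w_k\to8^{-\omega}$, where
$$\omega=(s+d/2)\gamma/h=\tfrac12(d+\alpha-D/h)\in(0,d+\alpha).$$
Summing geometric series gives $\int_{B(0,3\rho_n)}\varphi\le Cw_n$. Decomposing into shells then gives
$$\int\frac{\varphi(y)\,dy}{(\rho_n+|y|)^{d+\alpha}}\le C+C\sum_{j=k_0}^nw_j\rho_j^{-d-\alpha}\le Cw_n\rho_n^{-d-\alpha}.$$

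Consider pairs with $f_n(x)\ne f_n(y)$ and $|x-y|\ge\rho_n/2$. One of the two points, say $x$, lies in $B(0,3\rho_n)$, and then $\rho_n+|y|\le9|x-y|$. These pairs contribute at most $Cw_n^2\rho_n^{-d-\alpha}\le Cq_n$ to $\mathcal E(f_n)$.

If $f_n(x)\ne f_n(y)$ and $|x-y|<\rho_n/2$, then both points have norm in $(\frac32\rho_n,\frac72\rho_n)$. This region contains no peak, so $\varphi\le C\rho_n^2$ there. Since $f_n$ is $\rho_n^{-1}$-Lipschitz, these pairs contribute at most $C\rho_n^{4+d-\alpha}\le Cq_n$.

*Proof of (18).* Let $a_j=w_j^{-1}\int f\chi_j$. By continuity, $a_j\to f(0)$. The supports of $\chi_j$ and $\chi_{j+1}$ both lie in $B(0,2\rho_j)$, so Jensen's inequality gives
$$
|a_j-a_{j+1}|^2\le\frac1{w_jw_{j+1}}\iint(f(x)-f(y))^2\chi_j(x)\chi_{j+1}(y)\,dx\,dy\le\frac{C\,\mathcal E(f)}{q_j}.
$$
By the Cauchy–Schwarz inequality,
$$a_k^2\le Cw_k^{-2}r_k^d\int f^2\chi_k^2\le Cr_k^{-2s}\|f\|^2_{L^2(m)}=\frac{C\|f\|^2_{L^2(m)}}{q_kt_k}.$$
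Finally, since $D\ge0$,
$$\sum_{j\ge k}q_j^{-1/2}\le\tau_k^{D/2}\sum_{j\ge k}2^{-(s+d/2)\sqrt j}\le C\sqrt k\,q_k^{-1/2}.$$
Insert these bounds in $|f(0)|\le|a_k|+\sum_{j\ge k}|a_j-a_{j+1}|$. $\square$

### 6.3. Local time at the origin

By (18), the Dirac mass at $0$ is a measure of finite energy integral. In particular, $\{0\}$ has positive capacity. We use the following standard consequences [FOT, §§2.2 and 5.1].

* There is a positive continuous additive functional $\ell$ with this Dirac mass as its Revuz measure. The measure $d\ell$ is carried by $\{t:M_t=0\}$, and $\mathbb E\ell_t=t$ for the stationary process.
* The function $u_\lambda(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}d\ell_t$ is a quasi-continuous version of the element of $\mathcal F$ that represents the functional $f\mapsto f(0)$ in the inner product $\mathcal E+\lambda\langle\cdot,\cdot\rangle_{L^2(m)}$. Hence $u_\lambda(0)$ is the squared norm of this functional.

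Only constants have zero energy, so $M$ is ergodic. Thus $\ell_t/t\to1$, and $d\ell\ne0$ almost surely.

By (18), $u_{1/t_k}(0)\le Ck/q_k$. The strong Markov property at the hitting time of $0$ gives $u_\lambda\le u_\lambda(0)$ quasi-everywhere. Therefore
$$\mathbb E_x\ell_{t_k}\le e\,u_{1/t_k}(x)\le\Lambda_k:=Ck/q_k\qquad\text{for quasi-every }x.$$
Khasminskii's lemma, in the form $\mathbb E_x\ell_{t_k}^j\le j!\,\Lambda_k^j$, gives $\mathbb E\exp(\ell_{t_k}/(2\Lambda_k))\le2$. Hence
$$\mathbb P(\ell_{t_k}>2k^2\Lambda_k)\le2e^{-k^2}.$$

Since $\sum_kt_k^{-1}e^{-k^2}<\infty$, we may apply stationarity and the Borel–Cantelli lemma to the grids of mesh $t_k$. Write $\ell(I)$ for the $d\ell$-measure of $I$. Almost surely, for all large $k$,
$$
\ell(I)\le Ck^3/q_k\qquad\text{for all intervals }I\subset[0,T]\text{ with }|I|\le t_k.\tag{19}
$$

Now $k^3/q_k=k^3\,2^{-(2s+d-dD)\sqrt k}\,t_k^D\le Ct_k^D$, and $t_k/t_{k+1}$ is bounded. So $\ell(I)\le C|I|^D$ for all short intervals $I\subset[0,T]$. Consequently,
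$$
d\ell\text{ does not charge }\mathcal H^D\text{-null sets.}\tag{20}
$$

### 6.4. The exponent at $d\ell$-typical times

By Theorem 3, each set $\{H\ge h+1/j\}$ has dimension less than $D$, and is empty if $D=0$. So (20) gives $H\le h$ almost everywhere for $d\ell$.

For the reverse inequality, fix $0<h'<h$ and put $\sigma_n=(3\rho_{n-1})^{1/h'}$. Let $\mathcal I_n$ consist of the intervals $[i\sigma_n,(i+2)\sigma_n]\subset[0,T]$ on which $f_n(M)$ takes both the value $0$ and the value $1$. By (9) and (17), $\mathbb E\#\mathcal I_n\le Cq_n$. So, almost surely, $\#\mathcal I_n\le n^2q_n$ for all large $n$.

Choose $1<\theta<h/h'$ and put $k=\lceil\theta n\rceil$. Then $2\sigma_n\le t_k$ for large $n$. By (19),
$$
\sum_{I\in\mathcal I_n}\ell(I)\le Cn^5\,\frac{q_n}{q_k}\le Cn^5\,2^{-(2s+d)(\sqrt\theta-1)\sqrt n}.
$$
The right side is summable in $n$. Hence $d\ell$-almost every $t\in(0,T)$ satisfies $M_t=0$ and is covered by only finitely many of the families $\mathcal I_n$.

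Fix such a $t$, so that $f_n(M_t)=1$ for all $n$. Let $n$ be large and $\sigma_{n+1}<|u-t|\le\sigma_n$. The times $u$ and $t$ lie in a common interval $[i\sigma_n,(i+2)\sigma_n]\subset[0,T]$, and this interval is not in $\mathcal I_n$. So $f_n(M_u)\ne0$, which means
$$|M_u-M_t|=|M_u|<3\rho_n=\sigma_{n+1}^{h'}<|u-t|^{h'}.$$
Thus $H(t)\ge h'$.

Letting $h'\uparrow h$ along a sequence shows that $d\ell$ is carried by $E(h)$. Since $d\ell\ne0$, (20) gives $\mathcal H^D(E(h))>0$ almost surely. $\square$
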